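\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Pk{{\mathbb P}}
\def\D{{\mathbb D}}
\def\Bk{{\mathcal B}}
\def\Nk{{\mathcal N}}
\def\Ok{{\mathcal O}}
\def\w{\wedge}
\def\vp{\varphi}
\def\z{\zeta}
\def\Res{{\rm Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Arithmetic division on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an arithmetic version of the global effective
Brian\c con-Skoda-Huneke theorem on a possibly singular affine variety
defined over $\Q$. The heights of the denominator and of the solution are
bounded linearly in the arithmetic B\'ezout number, which is optimal up to a
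constant. The main tool is a purely algebraic division formula.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we estimate the size of the coefficients in polynomial division
on a reduced subvariety $V$ of $\C^N$, of pure dimension $n\ge1$ and defined
over $\Q$. By the theorems of Brian\c con-Skoda, \cite{BS}, and Huneke,
\cite{Hu}, see also \cite{MMRS}, a polynomial $\Phi$ belongs to the ideal
$(F_1,\ldots,F_m)$ on $V$ if it is locally dominated by a certain power of
$|F|$, and this power does not depend on the $F_j$. Good degree estimates were
found by Ein-Lazarsfeld, \cite{EL}, and Hickel, \cite{Hi}, and for singular
$V$ by Andersson-Wulcan, \cite{AW}.

Andersson and Nilsson, \cite{AN}, represented a solution by an integral
formula. They left open whether its coefficients are rational when the data
are, and whether they can be estimated. An arithmetic Brian\c con-Skoda
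theorem is also named as a goal by Sombra and Yger, \cite{SY}. We introduce a
different formula, which is rational by construction, and use it to obtain
height estimates of optimal order. Nothing is assumed about the singularities
of $V$ or about the zero set of the $F_j$.

The {\it height} $h(P)$ of a polynomial with integer coefficients is the
logarithm of the largest modulus of a coefficient. Let $X$ be the closure of
$V$ in $\Pk^N$, let $h(X)$ be the height of its primitive Chow form, and put
$h_X:=h(X)+1$. Let $F_1,\ldots,F_m\in\Z[x_1,\ldots,x_N]$ have degree at most
$d\ge1$ and height at most $h\ge0$, and let $f_j$ be their
$d$-homogenizations. The images in $X$ of the components of the exceptional
divisor in the normalized blow-up of $X$ along $(f_1,\ldots,f_m)$ are called
{\it distinguished varieties}. We write $c_\infty$ for the largest codimension
of those that lie in $X\setminus V$; if there are none, $d^{c_\infty}$ means
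$0$. One has
$$
c_\infty\le\mu:=\min(m,n).
$$
Our estimates are expressed in terms of the arithmetic B\'ezout number
$$
\Bk:=d^n(h+d\,h_X).
$$
Throughout, $|\cdot|$ denotes the maximum norm of a tuple.

\begin{thm}\label{main}
Let $V\subset\C^N$ be reduced, of pure dimension $n\ge1$, and defined over
$\Q$. There are numbers $\mu_0$ and $C$, depending only on $N$ and $\deg X$,
such that the following holds for all $F_1,\ldots,F_m$ as above.

\smallskip
\noindent (i) There is a positive integer $a$ with
$$
\log a\le C\Bk
$$
such that for every $\Phi\in\Z[x_1,\ldots,x_N]$ satisfying
\begin{equation}\label{hyp}
|\Phi|\le {\rm const}\,|F|^{\mu+\mu_0}\quad\text{locally on }V
\end{equation}
there are $Q_j\in\Z[x_1,\ldots,x_N]$ with
$a\Phi=F_1Q_1+\cdots+F_mQ_m$ on $V$ and
\begin{align}
\deg(F_jQ_j)&\le\deg\Phi+(\mu+\mu_0)d^{c_\infty}\deg X+Cd,\label{degest}\\
h(Q_j)&\le h(\Phi)+Ch_X\deg\Phi+C\Bk.\label{htest}
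\end{align}

\smallskip
\noindent (ii) When $V$ is smooth, (i) holds with $\mu_0=0$. When $V=\C^n$,
moreover, $h_X=1$ and $C$ can be bounded by a polynomial in $n$.
\end{thm}

\begin{remark}
The same denominator $a$ serves for all $\Phi$. The order $\Bk$ cannot be
improved, see Example~\ref{sharp}. If one combines the degree estimate of
\cite{AW} with Cramer's rule, the coefficient of $h$ has order $d^{n^2}$
instead of $d^n$.
\end{remark}

\begin{remark}
If the $F_j$ have no common zero on $V$, we can take $\Phi=1$ and get an
arithmetic Nullstellensatz. This case is known, with better constants, by work
of Philippon, Berenstein-Yger, Krick-Pardo-Sombra and D'Andrea-Krick-Sombra,
\cite{Ph,BY,KPS,DKS}. The last paper also treats the strong Nullstellensatz,
which represents a high power of $\Phi$. For the division of $\Phi$ itself,
the closest results that we know of concern complete intersections and ideals
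with finitely many zeros, see \cite{El1,El2,SY}.
\end{remark}

\begin{remark}
We do not compute $\mu_0$, and it may be larger than the corresponding number
in \cite{AW}. Example~\ref{sharp} has $m=n+1$; for $m\le n$ one can expect a
lower power of $d$, as in \cite{DKS}. We do not decide whether the particular
integrals in \cite{AN} are rational.
\end{remark}

The division formula is constructed in Section~\ref{formula}. It is a sum over
a fibre of a Noether normalization $\psi$ of the Rees algebra of $(f)$, and it
solves the division problem up to a Jacobian factor. We choose one $\psi$ for
each place of $\Q$, so that the solution is small at that place.
Section~\ref{loja} makes \eqref{hyp} quantitative, and Section~\ref{remove}
removes the Jacobian factor. The local solutions agree modulo Koszul
relations, and this allows us to glue them in Section~\ref{proof}. In
Section~\ref{affine} we look at the case $V=\C^n$.

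The letter $C$ denotes constants, not always the same, that depend only on $N$
and $\deg X$ unless otherwise stated.

\section{Algebraic division formulas on a cone}\label{formula}

Let $Y\subset\C^{N+1}$ be a reduced cone of pure dimension $r\ge1$. By a
{\it Jacobian} of $Y$ we mean a form
$$
c=\det\frac{\partial(\ell_1,\ldots,\ell_r,g_1,\ldots,g_{N+1-r})}
{\partial(\z_0,\ldots,\z_N)}
$$
that does not vanish identically on any irreducible component of $Y$, where
the $\ell_i$ are linear forms and the $g_i$ are forms that vanish on $Y$.
Generic $\ell_i$ and generic $g_i$ of high degree give a Jacobian, over any
field of definition of $Y$, that is nonzero at a prescribed smooth point of
$Y\setminus\{0\}$.

Let $f_1,\ldots,f_m$ be forms of degree $d\ge1$. Recall that a polynomial
$\vp$ is integral over $(f)^k$ on $Y$ if and only if
$|\vp|\le{\rm const}\,|f|^k$ locally on $Y$, see \cite{LT}. Let $Y'$ be the
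union of the components of $Y$ where $f\not\equiv0$, and let $W$ be the
closure of the set of points
$$
(\z,\xi)=(\z,\tau f(\z))\in\C^{N+1}\times\C^m,\qquad (\z,\tau)\in Y'\times\C.
$$
Then $W$ is birational to $Y'\times\C$. We consider mappings
$\psi=(\psi_0,\ldots,\psi_r)$ with
$$
\psi_i=\alpha_i\cdot\xi+H_i(\z)=\tau\,\alpha_i\cdot f(\z)+H_i(\z),
$$
where $\alpha_i\in\C^m$ and the $H_i$ are forms of degree $d$. We say that
$\psi$ is {\it admissible} if it has no zero on $W\setminus\{0\}$. A generic
$\psi$ is admissible, and by weighted homogeneity an admissible
$\psi\colon W\to\C^{r+1}$ is finite. Its generic fibre consists of
$\deg\psi\le(d+1)^{r+1}\deg Y$ points at which $f$, $c$ and
$D_\psi:=\det\partial(\psi,g)/\partial(\tau,\z)$ are nonzero. Such mappings
were used by Jelonek, \cite{Je}, for polynomials without common zeros.

For a polynomial $B(\z,\tau)$ we define the rational function
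$$
T_\psi[B](y):=\sum_{\psi(\z,\tau)=y}\frac{cB}{D_\psi}.
$$
Since $c/D_\psi=d\tau\w d\ell/d\psi$ on $Y'\times\C$, where
$d\ell=d\ell_1\w\cdots\w d\ell_r$ etc., the form $T_\psi[B]\,dy$ is the
push-forward of $B\,d\tau\w d\ell$. We call $B$ {\it tame} if $|B|/|f|$ is
locally bounded on $W$. The tame polynomials form a module over $\C[\z,\xi]$.
If $\vp$ is integral over $(f)^k$, then $\vp\tau^l$ is tame for $l<k$, because
$|\tau||f|=|\xi|$.

\begin{lma}\label{trace}
If $B$ is tame, then $T_\psi[B]$ is a polynomial. If $|B|\le A|f|$ and
$|\xi|,|\ell|\le\Lambda$ on the preimage of the unit polydisc centred at $y$,
then
$$
|T_\psi[B](y)|^2\le m\,\deg\psi\,\deg Y\,\Lambda^{2r+2}A^2 .
$$
\end{lma}

\begin{proof}
Since $df_j\w d\ell=0$ on $Y$, we have
\begin{equation}\label{chart}
B\,d\tau\w d\ell=(B/f_j)\,d\xi_j\w d\ell .
\end{equation}
We use this on the set where $|f_j|=|f|$. A generic fibre of $(\xi_j,\ell)$
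has at most $\deg Y$ points. By the Cauchy-Schwarz inequality and a change of
variables, the mean value of $|T_\psi[B]|^2$ over the polydisc therefore
satisfies the stated bound. A rational function that is locally in $L^2$ is a
polynomial, and the sub-mean value inequality gives the estimate.
\end{proof}

Let $\delta_f$ be the Koszul differential on the exterior algebra generated by
$e_1,\ldots,e_m$, so that $\delta_fe_j=f_j(z)$. We add generators
$\epsilon_0,\ldots,\epsilon_N$ and extend $\delta_f$ to an antiderivation
$\delta$ by $\delta\epsilon_l=\z_l-z_l$. Let $\vartheta(\omega)$ be the
coefficient of $\epsilon_0\w\cdots\w\epsilon_N$, written to the right, in an
element $\omega$. Then
\begin{equation}\label{chain}
\vartheta(\delta\omega)=\delta_f\vartheta(\omega).
\end{equation}
For a form $G$, successive divided differences give a Hefer form
$\widehat G=\sum_lG_l(\z,z)\epsilon_l$ with $\delta\widehat G=G(\z)-G(z)$ and
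$G_l(z,z)=\partial G/\partial z_l$. If $G$ has coefficients in a ring, so has
$\widehat G$. Put $\tilde e_j:=e_j+\widehat{f_j}$, so that
$\delta\tilde e_j=f_j(\z)$, cf.\ \cite{A}. For $w=\sum w_I(z)e_I$ we write
$\tilde w:=\sum w_I(\z)\tilde e_I$.

With a new variable $t$, let
\begin{equation}\label{eta}
\eta_i:=\tau\,\alpha_i\cdot\tilde e-t\,\alpha_i\cdot e+\widehat{H_i}
=(\tau-t)\,\alpha_i\cdot e+M_i,\qquad
M_i:=\tau\,\alpha_i\cdot\widehat f+\widehat{H_i}.
\end{equation}
Then $\delta\eta_i=\psi_i(\z,\tau)-\psi_i(z,t)$. Let
$\gamma:=\widehat{g_1}\w\cdots\w\widehat{g_{N+1-r}}$ and
$$
\Theta:=\frac{\eta_0\w\cdots\w\eta_r\w\gamma}{\tau-t}.
$$
This is a polynomial in $(\z,\tau,z,t)$, since $M_0\w\cdots\w M_r\w\gamma$ is
a product of $N+2$ linear combinations of the $\epsilon_l$, and hence zero.

\begin{thm}\label{div}
Let $\psi$ be admissible and $k\ge\min(m,r+1)$. Let $w=\sum_{|I|=s}w_Ie_I$,
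where the $w_I$ are forms of the same degree that are integral over $(f)^k$ on
$Y$, and assume that $\delta_fw=0$ on $Y$. Then
\begin{equation}\label{udef}
u:=(-1)^s\,T_\psi\big[\vartheta(\tilde w\w\Theta)\big]\big(\psi(z,t)\big)\Big|_{t=0}
\end{equation}
has homogeneous polynomial coefficients and $\delta_fu=c\,w$ on $Y$. If
$Y,f,g,\ell,\psi$ and $w$ are defined over a field $K$, then so is $u$.
\end{thm}

Here $T_\psi$ is applied to the coefficient of each monomial in $z,t$ and $e$.
For $s=0$ the theorem is an explicit Brian\c con-Skoda theorem with a Jacobian
factor, in the spirit of Lipman-Sathaye, \cite{LS}. The proof uses the
mechanism of the classical trace formula, cf.\ \cite{KPS}.

\begin{proof}
In the first expression in \eqref{eta} each $\tau$ comes with a linear
combination of $\tilde e_1,\ldots,\tilde e_m$. Hence $\Theta$ has degree less
than $\min(m,r+1)$ in $\tau$, and the coefficients of
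$\vartheta(\tilde w\w\Theta)$ are tame. By Lemma~\ref{trace} the expression in
\eqref{udef} is a polynomial $u(z,t)$ before we put $t=0$. Scaling $\z$ and
$z$ simultaneously shows that it is homogeneous in $z$. It is defined over $K$
since $T_\psi[B]$ is the trace of $cB/D_\psi$ over $K(y)$.

On the components where $f\equiv0$ both $\delta_fu$ and $w$ vanish. So let
$(z,t)$ be a generic point of a component of $Y'\times\C$. Then $\psi(z,t)$ is
generic. At each point $(\z,\tau)$ of its fibre we have $\delta\eta_i=0$,
$\delta\widehat{g_i}=0$ and $\delta\tilde w=0$. If $\tau\ne t$, it follows that
$\delta\Theta=0$. If $\tau=t$, then
$$
\Theta=\sum_i(-1)^i\,\alpha_i\cdot e\w\bigwedge_{l\ne i}M_l\w\gamma .
$$
If in addition $\z\ne z$, the $M_l$ and $\widehat{g_i}$ lie in the
$N$-dimensional kernel of $\delta$ on the span of the $\epsilon_l$, so
$\Theta=0$. Finally, if $(\z,\tau)=(z,t)$, expansion of $D_\psi$ along its
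first column shows that $\delta\Theta=D_\psi\,\epsilon_0\w\cdots\w\epsilon_N$.
By \eqref{chain}, $\delta_fu(z,t)$ is the sum of
$c\,\vartheta(\tilde w\w\delta\Theta)/D_\psi$ over the fibre, and this equals
$c(z)w(z)$.
\end{proof}

\begin{lma}\label{indep}
If $s=0$ and $k\ge m$, then the solutions $u,u'$ given by two admissible
mappings $\psi,\psi'$ satisfy $u-u'=\delta_fu''$ on $Y$, where $u''$ has
polynomial coefficients.
\end{lma}

\begin{proof}
Any admissible mapping can be joined to a generic one through admissible
mappings, changing one component at a time. So we may assume that
$\psi_i'=\psi_i$ for $i\ge1$. Put $\lambda=\psi_0-y_0$ and
$\lambda'=\psi_0'-y_0'$, and for tame $B$ let
$$
S[B]:=\sum_{\psi=(y_0,y_1,\ldots,y_r)}\frac{cB}{\lambda'D_\psi}
+\sum_{\psi'=(y_0',y_1,\ldots,y_r)}\frac{cB}{\lambda D_{\psi'}}.
$$
The mapping $(\lambda\lambda',\psi_1,\ldots,\psi_r,y_0,y_0')$ is proper on
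$W\times\C^2$. As in Lemma~\ref{trace}, the push-forward of
$B\,d\tau\w d\ell\w dy_0\w dy_0'$ under this mapping is polynomial. Setting
the first coordinate equal to zero we get $S[B]$, which thus is a polynomial.
The relations
$$
S[\lambda'B]=T_\psi[B],\quad S[\lambda B]=T_{\psi'}[B],\quad
S[(\psi_i-y_i)B]=0\quad(i\ge1)
$$
are clear generically, and so they hold everywhere.

Let $\eta_0'$ and $\Theta'$ be associated with $\psi'$. For $\z,z\in Y$ we have
$$
\delta(\eta_0'\w\Theta)=(\delta\eta_0')\Theta-(\delta\eta_0)\Theta'
+\sum_{i\ge1}\pm(\delta\eta_i)\Theta_i,
$$
where $\Theta_i$ is $\eta_0'\w\Theta$ with the factor $\eta_i$ omitted. As
before, $\eta_0'\w\Theta$ and the $\Theta_i$ are polynomials of degree less
than $m$ in $\tau$. Multiply by $w(\z)$, apply $\vartheta$ and $S$, and put
$t=0$, $y_i=H_i(z)$, $y_0'=H_0'(z)$. We get $\delta_fu''=u-u'$ with
$u''=S[w\,\vartheta(\eta_0'\w\Theta)]$.
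\end{proof}

\subsection{A choice of $\psi$}

From now on $Y$ and $f$ are defined over $\Q$. A {\it place} $v$ is $\infty$
or a prime $p$. Let $K_\infty=\C$, and let $K_p$ be the maximal unramified
extension of $\Q_p$, with valuation ring $O_p$. At the place $v$ we consider
points with coordinates in the algebraic closure of $K_v$. This field is
abstractly isomorphic to $\C$, so the algebraic statements above hold over it.
Let $\D_v$ be the closed unit polydisc and $\|P\|_v:=\sup_{\D_v}|P|$. Thus
$\|P\|_p$ is the largest absolute value of a coefficient of $P$.

\begin{lma}\label{choice}
Let $P\neq0$ be an integer polynomial in the coefficients of $\psi$. For each
$v$ there is an admissible $\psi$ over $K_v$ with the following properties.
If $v=p$, its coefficients are in $O_p$,
$$
|P(\psi)|=\|P\|_p,\quad\text{and}\quad\max(|\z|^d,|\xi|)\le|\psi|\ \text{ on }W.
$$
If $v=\infty$, its coefficients have modulus at most $2$,
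$$
|P(\psi)|\ge\|P\|_\infty/2,\quad\text{and}\quad
\max(|\z|^d,|\xi|)\le L|\psi|\ \text{ on }W,
$$
where $L=64(1+\deg P)(r+1)(d+1)^{r+1}\deg Y$.
\end{lma}

\begin{proof}
Let $x$ be the tuple consisting of the $\xi_j$ and the monomials of degree $d$
in $\z$. It maps $W$ onto a cone of dimension $r+1$ and degree at most
$(d+1)^{r+1}\deg Y$, and the $\psi_i$ are linear forms in $x$. The Chow form
$Q$ of this cone vanishes precisely at the non-admissible $\psi$, and
$\deg Q\le(r+1)(d+1)^{r+1}\deg Y$. Given a point $x\ne0$ of the cone, we can
make $\psi$ vanish at $x$ by changing its coefficients by at most
$|\psi(x)|/|x|$. Hence $|\psi(x)|/|x|$ is at least the distance from $\psi$ to
$\{Q=0\}$.

If $v=p$, the residue field is infinite, so we can choose $\psi$ over $O_p$
with $|PQ(\psi)|=\|PQ\|_p$. Then this distance is at least $1$.

If $v=\infty$ we use the following fact. Suppose that a polynomial $G$ of
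degree at most $\kappa\ge1$ attains its maximal modulus on a polydisc of
radius $\varepsilon$ at $x$. Then $|G(x+y)|\ge|G(x)|/2$ for
$|y|\le\varepsilon/8\kappa$. Indeed, $|G|\le3|G(x)|$ on the concentric
polydisc of radius $\varepsilon(1+1/\kappa)$, and one applies the Schwarz
lemma to $G(x+y)-G(x)$. Thus $|P|\ge\|P\|_\infty/2$ on a polydisc of radius
$1/(8+8\deg P)$ with centre in $\D_\infty$. Let $\psi$ maximize $|Q|$ on this
polydisc, and apply the fact once more.
\end{proof}

\begin{prop}\label{local}
Assume that $m\le(d+1)^N$, that the $f_j$ are integer forms of height at most
$h$, and that $g_i,\ell_i$ are integer forms of degree at most $d_0$ and
height at most $h_0$. Let $w$ be as in Theorem~\ref{div}, with $s\le1$,
$k\le N+2$, and coefficients of degree $\rho$ over $K_v$. Assume that
$|w|\le A|f|^k$ on $Y\cap\D_v$, where $A\in p^{\Z}$ if $v=p$. If $\psi$ is
given by Lemma~\ref{choice} with $P=1$, then
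$$
\|u\|_p\le A,\qquad \|u\|_\infty\le A\,e^{C(\rho+d+h+h_0)},
$$
respectively, where $C$ depends only on $N$ and $d_0$.
\end{prop}

\begin{proof}
First let $v=\infty$ and $|z|\le1$. By B\'ezout's inequality,
$\deg Y\le d_0^N$. The unit polydisc centred at $\psi(z,0)$ lies in
$\{|y|\le(2d)^C\}$. On its preimage we therefore have $|\xi|\le(2d)^C$ and
$|\z|\le(2d)^{C/d}\le e^C$. A coefficient $B$ of
$\vartheta(\tilde w\w\Theta)|_{t=0}$ is a combination of the $w_I\tau^l$,
$l<k$, with polynomials in $(\z,z)$ of degree at most $Cd$ and norm at most
$e^{C(d+h+h_0)}$. By homogeneity, $|w|\le A\max(1,|\z|)^\rho|f|^k$ on $Y$.
Thus $|B|\le Ae^{C(\rho+d+h+h_0)}|f|$ on the preimage, and Lemma~\ref{trace}
gives the estimate.

Now let $v=p$. We may assume that $A=1$. Let $\Ok$ be the discrete valuation
ring $O_p[y]_{(p)}$. Since $T_\psi[B]$ is a polynomial, it is enough to prove
that $T_\psi[B]\in\Ok$ when $B$ is $w_I\tau^l$, $l<k$, times a monomial in
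$\z$. The functions $\z_i$, $\xi_j$ and $w_I\tau^k$ have modulus at most $1$
on generic fibres over $\D_p$. Their characteristic polynomials thus have
coefficients in $\Ok$, so they belong to the integral closure of $\Ok$ in the
ring of rational functions on $W$ over $K_p$. Let $\Ok'$ be the localization
of this integral closure at any maximal ideal.

Some $\xi_j$ is a unit in $\Ok'$. Otherwise $y_i$ and $H_i(\z)$ would have the
same residues. But the residues of the $y_i$ are algebraically independent
over $O_p/pO_p$, whereas the $r+1$ forms $H_i$ satisfy a relation on $Y$ with
coefficients in $O_p$, not all divisible by $p$. It follows that
$1/\tau=f_j/\xi_j$, and hence $B/f_j=B\tau/\xi_j$, belong to $\Ok'$.

Since $\Ok'$ is regular, it is a localization of a ring
$\Ok[X_1,\ldots,X_q]/(G_1,\ldots,G_q)$. For such a complete intersection the
Dedekind different is generated by $\det(\partial G/\partial X)$, see
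\cite[\S10]{Ku}. By Cramer's rule,
$\det(\partial G/\partial X)\,d\xi_j\w d\ell/dy\in\Ok'$. In view of
\eqref{chart}, $cB/D_\psi$ thus lies in the inverse different at every maximal
ideal, and so its trace is in $\Ok$.
\end{proof}

\section{\L ojasiewicz inequalities on $X$}\label{loja}

Let $\widehat X\subset\C^{N+1}$ be the cone over $X$ and let
$J_X\subset\Q[z]$ be its ideal. In this section and the next one,
$f_1,\ldots,f_m$ are arbitrary integer forms of degree $d$ and height at most
$h$, and $m\le(d+1)^N$. We shall see that an inequality
$|\vp|\le{\rm const}\,|f|^k$ automatically holds with a good constant. As in
\cite{Br,Ph}, the arithmetic information comes from a resultant.

\begin{prop}\label{ineq}
There is a positive integer $b$ with $\log b\le C\Bk$ such that, if $k\ge1$
and $\vp$ is an integer form of degree $\rho$ that is integral over $(f)^k$ on
$\widehat X$, then
$$
|b^k\vp|\le|f|^k\ \text{ on }\widehat X\cap\D_p,\qquad
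|b^k\vp|\le\|\vp\|_\infty\,e^{C(\rho+k\Bk)}|f|^k\ \text{ on }\widehat X\cap\D_\infty .
$$
\end{prop}

\begin{proof}
Let $\Res$ be the primitive Chow form of the $d$th Veronese image of $X$. It
is homogeneous of degree $\kappa=(n+1)d^n\deg X$ in the coefficients of $n+1$
forms of degree $d$, and it vanishes when these have a common zero on $X$. The
canonical height of an $n$-dimensional variety $Z\subset\Pk^M$ differs from
$h(Z)$ by at most an absolute constant times $(n+1)\log(M+1)\deg Z$, see
\cite[Section~2.3]{DKS}. It is multiplied by $d^{n+1}$ under the Veronese
embedding, which pulls back the canonical metric to its $d$th power. Hence
$\log\|\Res\|_\infty\le Cd^{n+1}h_X$, and the integer polynomial
$$
R(\alpha,H):=\Res(\alpha_0\cdot f+H_0,\ldots,\alpha_n\cdot f+H_n)
$$
satisfies $\log\|R\|_\infty\le C\Bk$. It is nonzero, as one sees by taking
$\alpha=0$. Write $R=R_0+\cdots+R_\nu$, where $R_j$ is homogeneous of degree
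$j$ in $\alpha$ and $R_\nu\ne0$. Let $b$ be the greatest common divisor of the
coefficients of $R_\nu$. Then $\log b\le C\Bk$.

Fix $v$, and take $\psi=(\psi_0,\ldots,\psi_{n+1})$ from Lemma~\ref{choice}
with $Y=\widehat X$ and $P=R_\nu(\psi_0,\ldots,\psi_n)$. Thus
$|P(\psi)|=|b|_p$ if $v=p$, and $|P(\psi)|\ge b/2$ if $v=\infty$. Let
$\psi^y$ be the tuple $y_{n+1}\psi_i-y_i\psi_{n+1}$, $0\le i\le n$, and put
$P_1(y):=R_\nu(\psi^y)$. If $y$ is generic and $(\z,\tau)\in\psi^{-1}(y)$,
then $\z\neq0$ and $\psi^y(\z,\tau)=0$, so that $\sum_j\tau^jR_j(\psi^y)=0$.
Consequently
$$
|\tau P_1(y)|\le\sum_j|R_j(\psi^y)|,
$$
where the sum can be replaced by a maximum if $v=p$.

Now let $\z^0\in\widehat X\cap\D_v$. If $f(\z^0)=0$, then $\vp(\z^0)=0$.
Otherwise take $\tau^0$ with $|\tau^0|=1/|f(\z^0)|$, and consider the disc
$$
y(\lambda)=\psi(\z^0,\tau^0)+(0,\ldots,0,\lambda),\qquad|\lambda|\le1 .
$$
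It lies in a polydisc $\Omega$ centred at the origin, of radius $1$ if $v=p$
and of radius $(2d)^C$ if $v=\infty$. Over $\Omega$ we have $|\z|\le1$ and
$|\z|\le e^C$, respectively. Hence $|\vp\tau^k||P_1(y)|^k\le A$ on generic
fibres over $\Omega$, where $A=1$ and
$A=\|\vp\|_\infty e^{C(\rho+k\Bk)}$, respectively.

Let $\sigma_j(y)$ be the $j$th elementary symmetric function of the values of
$\vp\tau^k$ on $\psi^{-1}(y)$. It is a polynomial, since $\vp\tau^k$ is
integral over the coordinate ring of $W$. We get $|\sigma_jP_1^{kj}|\le A^j$
on $\Omega$, where for $v=\infty$ we have absorbed a factor $\deg\psi$ in $A$.
The leading coefficient of the polynomial $\lambda\mapsto P_1(y(\lambda))$ is
$P(\psi)$. By Gauss's lemma if $v=p$, and by Jensen's formula if $v=\infty$,
$$
|\sigma_j(y(0))|\,|P(\psi)|^{kj}\le A^j .
$$
The number $\vp(\z^0)(\tau^0)^k$ is a root of the monic polynomial with
coefficients $\pm\sigma_j(y(0))$. Its modulus is therefore at most
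$A/|P(\psi)|^k$ if $v=p$, and at most twice this if $v=\infty$.
\end{proof}

\section{Division with estimates on $X$}\label{remove}

We shall now get rid of the Jacobian factor. The argument is a quantitative
variant of the Noetherian induction in \cite{Hu}.

By a {\it d\'evissage} we mean a finite rooted tree of homogeneous ideals in
which each vertex $I$ is of one of the following three kinds.
\begin{enumerate}
\item[(0)] $I$ contains $z_0,\ldots,z_N$ and has no successor.
\item[(1)] A form $c$ is attached to $I$, and the successors are $I+(c)$ and $I:c$.
\item[(2)] $I$ is the ideal of a reduced cone of pure positive dimension, a
Jacobian $c$ (together with its $g_i$ and $\ell_i$) is attached to $I$, and
the only successor is $I+(c)$.
\end{enumerate}
Over a field of characteristic zero, every homogeneous ideal is the root of a
d\'evissage. Indeed, if $I$ is not of kind (0), we use (2) if it is prime and
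(1), with a zero-divisor $c\notin I$, otherwise. The successors are then
strictly larger than $I$.

\begin{lma}\label{data}
There is a d\'evissage with root $J_X$, of kind (2), that has at most $C$
vertices, each with at most $C$ generators. The generators and the attached
forms can be taken to be integer forms of degree at most $C$ and height at
most $Ch_X$. If $V$ is smooth, there is also a congruence
\begin{equation}\label{smooth}
\beta z_0^{\mu'}\equiv\sum_\lambda E_\lambda c_\lambda\mod J_X
\end{equation}
with at most $C$ terms, where $\beta$ is a positive integer, the $c_\lambda$
are Jacobians of $\widehat X$, and all forms involved satisfy the same bounds.
\end{lma}

\begin{proof}
For a single $X$, over any field of characteristic zero, such data exist;
\eqref{smooth} follows from the Nullstellensatz. The Chow forms of reduced
varieties of given dimension and degree form a quasi-projective variety over
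$\Q$. By Noetherian induction it is enough to show that each irreducible
$\Q$-subvariety $S$ of it has a dense open subset on whose rational points the
lemma holds with one constant.

Choose the data for the generic member, over the field $\Q(S)$. After
shrinking $S$, their coefficients are quotients of fixed forms in the Chow
coordinates, with denominators that have no zeros on $S$. After further
shrinking, they specialize to data of the same kind at each point of $S$. In
fact, $I:c$ commutes with specialization by generic flatness, and being
reduced, being of pure dimension, and being a non-zero-divisor spread out from
the generic fibre, see \cite[\S9]{EGA}. Likewise, we may assume that all or
none of the affine parts are smooth. At a rational point the coefficients have
height at most $Ch_X$, and we clear denominators.
\end{proof}

In the rest of this section all polynomials are homogeneous with coefficients
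in $K_v$, ideals are extended to $K_v[z]$, and $\rho$ denotes the degree of
the given form or tuple. We write $\|u\|\lesssim A$ if
\begin{equation}\label{control}
\|\beta u\|_p\le A,\qquad\|u\|_\infty\le A\,e^{C((\rho+d)h_X+h)},
\end{equation}
respectively, for some positive integer $\beta$ that depends only on $X$ and
satisfies $\log\beta\le Ch_X$. We will combine at most $C$ such estimates, and
degrees will change by at most $Cd$. This only affects $\beta$ and $C$.

\begin{lma}\label{fixed}
Let $G_l$ be at most $C$ integer forms, depending only on $X$, of degree at
most $C$ and height at most $Ch_X$. Each form $G$ in the ideal they generate
can be written $\sum G_lq_l$ with $\|q_l\|\lesssim\|G\|_v$.
\end{lma}

\begin{proof}
The ideal $I=(G_l)\subset\Q[z]$ has a Gr\"obner basis of degree at most $C$,
see \cite{Du}. In particular, only finitely many Hilbert functions occur.

Let $I'=I\cap\Z[z]$. For each $p$, $I'/pI'$ is an ideal in ${\mathbb F}_p[z]$
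with the same Hilbert function as $I$. By Macaulay's theorem it is generated
in degrees no higher than the lexicographic ideal with this Hilbert function
is. By Nakayama's lemma, $I'$ is thus generated in degrees at most $C$.
Cramer's rule in these degrees gives $\beta$ such that
$\beta I'\subset\sum G_l\Z[z]$ and $\log\beta\le Ch_X$. This settles the case
$v=p$.

Let $v=\infty$. By Cramer's rule, the elements of the reduced Gr\"obner basis,
and their expressions in the $G_l$, have coefficients of modulus at most
$e^{Ch_X}$. Take a bounded weight $\omega\in{\mathbb N}^{N+1}$ that induces
the term order in the degrees of these elements, and use the norm
$\|\sum G_\alpha z^\alpha\|'=\sum|G_\alpha|\Lambda^{\omega\cdot\alpha}$. For a
suitable $\Lambda\le e^{Ch_X}$, the tail of each basis element has at most
half the norm of its leading term. Each step in the division algorithm then
lowers the norm by at least half the norm of the term that is removed. Hence
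the quotients have norm at most $2\|G\|'$. In degrees at most $\rho$, the
norms $\|\cdot\|'$ and $\|\cdot\|_\infty$ differ by at most a factor
$e^{C\rho h_X}$.
\end{proof}

We identify $m$-tuples $(w_j)$ with elements $\sum w_je_j$, and write $f^k$
for $(f_1^k,\ldots,f_m^k)$.

\begin{prop}\label{syz}
For each vertex $I$ in Lemma~\ref{data} there is a positive integer
$k_I\le C$, independent of $f$, with the following property. If
$\sum f_j^{k_I}w_j\in I$, then $(f_j^{k_I-1}w_j)\equiv\delta_fu$ modulo $I$,
where $\|u\|\lesssim\|w\|_v$.
\end{prop}

\begin{proof}
We use induction from the leaves. For kind (0) take $k_I=2$ and $u=0$.
Otherwise let $k_1=k_{I+(c)}$, and let $k_2=k_{I:c}$ for kind (1) and
$k_2=N+3$ for kind (2). We claim that $k_I=k_1k_2$ will do.

Apply the proposition for $I+(c)$ to the tuple $f^{k_2}$, and then
Lemma~\ref{fixed}. We get
\begin{equation}\label{step}
f_j^{k_2(k_1-1)}w_j\equiv(\delta_{f^{k_2}}u')_j+c\,w_j'\mod I,
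\qquad\|u'\|,\|w'\|\lesssim\|w\|_v.
\end{equation}
Multiplying by $f_j^{k_2}$ and summing over $j$, we find that
$\sum f_j^{k_2}w_j'\in I:c$. It follows that
$$
c\,(f_j^{k_2-1}w_j')\equiv\delta_fu''\mod I,\qquad\|u''\|\lesssim\|w'\|_v.
$$
For kind (1) this is the induction hypothesis for $I:c$, multiplied by $c$.
For kind (2) we have $I:c=I$, and it follows from Theorem~\ref{div} and
Proposition~\ref{local} with $s=1$ and $k=N+2$. Finally multiply \eqref{step}
by $f_j^{k_2-1}$. The term containing $u'=\sum u'_{il}\,e_i\w e_l$ becomes
$\delta_f\sum(f_if_l)^{k_2-1}u'_{il}\,e_i\w e_l$, and the claim follows.
\end{proof}

\begin{prop}\label{sing}
Let $k_0=k_{J_X}$. There is a positive integer $k\le C$, independent of $f$,
with the following property. If the form $\vp$ is integral over $(f)^k$ on
$\widehat X$ and $|\vp|\le A|f|^k$ on $\widehat X\cap\D_v$, where
$A\in p^\Z$ if $v=p$, then $\vp\equiv\sum f_j^{k_0}w_j$ modulo $J_X$, with
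$\|w\|\lesssim A$.
\end{prop}

\begin{proof}
Let $c$ be the Jacobian attached to $J_X$, let $k_1=k_{J_X+(c)}$, and take
$k=(N+2)k_0k_1$. Theorem~\ref{div} and Proposition~\ref{local}, applied to
$f^{k_0k_1}$, give $c\vp\equiv\sum f_j^{k_0k_1}w_j'$ modulo $J_X$, with
$\|w'\|\lesssim A$. This sum is in $J_X+(c)$, so as in \eqref{step},
$$
f_j^{k_0(k_1-1)}w_j'\equiv(\delta_{f^{k_0}}u)_j+c\,w_j\mod J_X,
\qquad\|w\|\lesssim A.
$$
Hence $c\vp\equiv c\sum f_j^{k_0}w_j$, and $c$ is not a zero-divisor modulo
$J_X$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We may assume that the $F_j$ are linearly independent, so that $m\le(d+1)^N$.
Indeed, discarding the superfluous ones does not change $c_\infty$, does not
increase $\mu$, and preserves \eqref{hyp}. Let $\Nk$ be the space of
$m$-tuples of rational forms of a given degree $\rho'$ that are congruent to
some $\delta_fu$ modulo $J_X$.

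\begin{lma}\label{glue}
Let $q^0$ be a tuple of rational forms of degree $\rho'$. Assume that for each
$v$ there is $q^v\in q^0+\Nk\otimes K_v$, and that $\|q^p\|_p\le1$ for all
$p$. Then $q^0+\Nk$ contains a tuple $q$ of integer forms with
$$
\|q\|_\infty\le\|q^\infty\|_\infty+e^{C(\rho'+d+h+h_X)}.
$$
\end{lma}

\begin{proof}
The image of the integer tuples modulo $\Nk$ is a lattice. In a basis of this
lattice the coordinates of $q^0$ are rational and lie in $O_p$ for all $p$, so
they are integers. Thus $q^0+\Nk$ contains an integer tuple $q'$.

The space $\Nk$ is spanned by the monomial multiples $n_l$ of the tuples
$f_ie_j-f_je_i$ and $Ge_j$, where $G$ runs through the generators of $J_X$ in
Lemma~\ref{data}. Taking real parts of the coefficients, we may assume that
$q^\infty$ is real. Then $q'=q^\infty+\sum t_ln_l$ with real $t_l$, and we take
$q=q'-\sum\lfloor t_l\rfloor n_l$.
\end{proof}

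Suppose that $|\Phi|\le{\rm const}\,|F|^k$ locally on $V$. Let $\vp$ be the
$\rho$-homogenization of $\Phi$, where
\begin{equation}\label{rho}
\rho=\deg\Phi+k\,d^{c_\infty}\deg X+kd .
\end{equation}
In the normalized blow-up of $X$ along $(f)$, each component of the
exceptional divisor that lies over $X\setminus V$ has multiplicity at most
$d^{c_\infty}\deg X$, see \cite[Proposition~3.1]{EL} and \cite[Section~5]{AW}.
Since $z_0$ vanishes on these components, $|\vp|\le{\rm const}\,|f|^k$ on $X$.
As $\rho\ge kd$, it follows that $\vp$ is integral over $(f)^k$ on
$\widehat X$. Notice also that $\log\|\vp\|_\infty\le h(\Phi)+C\deg\Phi$, and
that $\rho\le\deg\Phi+Cd^n$ if $k\le C$.

\begin{proof}[Proof of (i)]
Let $\mu_0$ be an upper bound, depending only on $N$ and $\deg X$, for the
number $k$ in Proposition~\ref{sing}. By \eqref{hyp} we can use this $k$ in
\eqref{rho}. Apply Propositions~\ref{ineq} and~\ref{sing} to $b^k\vp$, and put
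$a=\beta b^k$ with $\beta$ as in \eqref{control}. For each $v$ we get a
solution $w^v$ over $K_v$ to
$$
a\vp\equiv\sum f_j^{k_0}w_j\mod J_X,
$$
such that $\|w^p\|_p\le1$ and $\log\|w^\infty\|_\infty$ is bounded by the
right-hand side of \eqref{htest}. This is a linear system over $\Q$, so it
also has a rational solution $w^0$. By Proposition~\ref{syz}, applied to
$w^v-w^0$, the tuples $q^v=(f_j^{k_0-1}w^v_j)$ and $q^0=(f_j^{k_0-1}w^0_j)$
satisfy the hypotheses of Lemma~\ref{glue}. The resulting integer tuple $q$
solves $f\cdot q\equiv a\vp$, and its dehomogenization satisfies
\eqref{degest} and \eqref{htest}.
\end{proof}

\begin{proof}[Proof of (ii)]
First assume that $m\le n$, and let $\vp$ be any integer form of degree $\rho$
that is integral over $(f)^m$ on $\widehat X$. Apply Theorem~\ref{div} to
$w=b^m\vp$ and to each Jacobian $c_\lambda$ in \eqref{smooth}. Let
$u^0_\lambda$ be the solution given by some rational admissible $\psi$, and
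let $u^v_\lambda$ be the solution in Proposition~\ref{local}. Put
$q^v=\sum E_\lambda u^v_\lambda$ and $q^0=\sum E_\lambda u^0_\lambda$. By
Lemma~\ref{indep} and Propositions~\ref{ineq} and~\ref{local}, we can apply
Lemma~\ref{glue}. It gives an integer tuple $q$ with
\begin{equation}\label{few}
f\cdot q\equiv\beta b^mz_0^{\mu'}\vp\mod J_X,\qquad
\log\|q\|_\infty\le\log\|\vp\|_\infty+C(\rho+\Bk).
\end{equation}
With $k=m$ in \eqref{rho}, this proves (ii) for $m\le n$.

Now let $m>n$, and take $k=n$ in \eqref{rho}. We shall reduce to $n$
generators. Let $\Gamma\subset X\times\Pk^{m-1}$ be the closure of the graph
of $f$ over $\{f\ne0\}$. Given a matrix $\alpha$ with rows
$\alpha_0,\ldots,\alpha_n$, put $G_i=\alpha_i\cdot F$, and let $Z$ be the
subset of $\Gamma$ where the linear forms $\alpha_1,\ldots,\alpha_n$ vanish.
Let $g_1,\ldots,g_{N-n}$ be the dehomogenized forms attached to $J_X$. Let
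$\Delta(x,x')$ be the determinant of the matrix of divided differences of
$G_1,\ldots,G_n,g_1,\ldots,g_{N-n}$, so that $\Delta(x,x)$ is their Jacobian
determinant. Call $\alpha$ {\it good} if $Z$ lies over the subset of $V$ where
$G_0(x)\Delta(x,x)\ne0$. In that case we identify $Z$ with a finite set of
simple zeros of $G_1,\ldots,G_n$ on $V$.

By Bertini's theorem a generic $\alpha$ is good. The other matrices form the
projection of a subset of $\C^{(n+1)m}\times\Gamma$ that is defined by $n+1$
equations of degree at most $Cd$. In each standard affine chart $\Gamma$ has
degree at most $(d+1)^n\deg X$. By B\'ezout's inequality these matrices thus
lie in a hypersurface of degree at most $e^{Cd}$. Hence we can fix a good
integer matrix with entries of modulus at most $e^{Cd}$, and then
$h(G_i)\le h+Cd$.

The polynomial
$$
U(x'):=\sum_{x\in Z}\frac{\Delta(x,x')}{G_0(x)\Delta(x,x)}
$$
has degree at most $Cd$, and it is rational by Galois invariance. Since
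$\Delta(x,x')=0$ for distinct $x,x'\in Z$, we have $G_0U=1$ on $Z$. The set
$Z$ has at most $d^n\deg X$ points. By the arithmetic B\'ezout inequality,
\cite[Corollary~2.11]{KPS}, their Weil heights satisfy
$$
\sum_{x\in Z}h(x)\le Cd^{n-1}(h+d\,h_X).
$$
The coefficient vector of the term of $U$ indexed by $x$ has affine Weil
height at most $C(d\,h(x)+d+h+h_X)$. Summing over $Z$, we see that there is a
positive integer $b'$ such that $U'=b'U$ has integer coefficients and
$\log b',\,h(U')\le C\Bk$. Neither $b'$ nor $U'$ depends on $\Phi$. Write
$$
(b')^n\Phi=\Phi_1+G_0\Phi_2,\qquad\Phi_1:=(b'-G_0U')^n\Phi .
$$
Both $\Phi_1$ and $\Phi_2$ are integer polynomials of degree at most
$\deg\Phi+Cd$ and height at most $h(\Phi)+C\deg\Phi+C\Bk$.

Let $f'=(\alpha_1\cdot f,\ldots,\alpha_n\cdot f)$. The function $|f'|/|f|$ is
continuous on $\Gamma$ and vanishes only on $Z$. Near each point of $Z$ the
$G_1,\ldots,G_n$ are local coordinates, and $b'-G_0U'$ vanishes at the point.
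Hence the product of $\vp$ and the homogenization of $(b'-G_0U')^n$ is
integral over $(f')^n$ on $\widehat X$. We apply \eqref{few} to this product
and $f'$, dehomogenize, and express the $G_i$ in the $F_j$. This proves (ii),
except for the last statement, which is treated below.
\end{proof}

\section{The case when $V=\C^n$}\label{affine}

Here $N=n$, $\widehat X=\C^{n+1}$ and $J_X=0$. The Chow form is a determinant,
so $h_X=1$. There are no forms $g_i$, and with $\ell=\z$ we get $c=1$. Thus
\eqref{smooth} reads $1=1$, and Section~\ref{remove} is not needed. If $\vp$
is integral over $(f)^{\min(m,n+2)}$, Theorem~\ref{div} states that
\begin{equation}\label{flat}
\vp(z)=\delta_f\sum_{\psi(\z,\tau)=\psi(z,0)}
\frac{\vp(\z)\,\vartheta(\Theta)}{D_\psi(\z,\tau)},\qquad
\Theta=\frac1\tau\bigwedge_{i=0}^{n+1}
\big(\tau\,\alpha_i\cdot\tilde e+\widehat{H_i}\big).
\end{equation}
The sum is to be understood as a limit of sums over generic fibres.

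The constants $C$ in Propositions~\ref{local} and~\ref{ineq},
Lemma~\ref{glue}, and the proof of (ii) now have three sources. The first is
dimensions and exponents, all at most $n+3$. The second is logarithms of
B\'ezout numbers, of numbers of monomials, and of numbers of terms in
determinants. The third is the two height inequalities quoted from \cite{DKS}
and \cite{KPS}, whose constants are polynomial in $n$. These quantities are
combined by a fixed number of sums and products, so $C$ is bounded by a
polynomial in $n$. This completes the proof of Theorem~\ref{main}.

\begin{ex}
Let $n=1$, $f=(z_0,z_1)$ and $\psi=(\tau\z_0,\ \tau\z_1+\z_0,\ \z_1)$. Then
$D_\psi=\z_0-\tau\z_1$ and $\vartheta(\Theta)=e_1-\tau e_2$. The fibre in
\eqref{flat} consists of $(z,0)$ and $((0,z_1),z_0/z_1)$, and for a form $\vp$
of degree at least $2$ we get
$$
\vp(z)=z_0\,\frac{\vp(z)-\vp(0,z_1)}{z_0}+z_1\,\frac{\vp(0,z_1)}{z_1}.
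$$
\end{ex}

Finally, a variant of a well-known example, cf.\ \cite{KPS,DKS}, shows that
the order $\Bk$ is needed already for a linearly embedded $\C^n$.

\begin{ex}\label{sharp}
Let $A,B$ be positive integers, let $V=\{x_0=A\}\subset\C^{n+1}$, and let
$$
F_1=x_1-Bx_0^d,\qquad F_j=x_j-x_{j-1}^d\quad(2\le j\le n),\qquad F_{n+1}=x_n^d .
$$
Then $h=\log B$ and $h(X)=\log A$. The $F_j$ have no common zero on $V$, so
$\Phi=1$ satisfies \eqref{hyp}. The common zero of $F_1,\ldots,F_n$ on $V$ is
an integer point, at which $F_{n+1}=(BA^d)^{d^n}$. This number must divide
$a$, and hence
$$
\log a\ge d^n\big(h+d\,h(X)\big),
$$
which is at least $\Bk/2$ if $A\ge3$.
\end{ex}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
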